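\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kfour}{\mathbf{K4}}
\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\LTL}{\mathbf{LTL}}
\newcommand{\LTLf}{\mathbf{LTL}\boldsymbol{f}}
\newcommand{\ALCO}{\mathcal{ALCO}}
\newcommand{\ALCOu}{\mathcal{ALCO}_u}
\newcommand{\ALCOud}{\mathcal{ALCO}_u^{\iota}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
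\newcommand{\z}{\boldsymbol{z}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\md}{\mathit{md}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\absent}{\mathsf{o}}
\newcommand{\flow}{\rightsquigarrow}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}

\title{Non-Rigid Designators in Modal Free Description Logics:\\ Transitive Frames and Global Ontologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Names and definite descriptions whose referents change from state to state allow a modal description logic to count, and this often makes reasoning undecidable. We settle the decidability questions for such logics that were left open by Artale, Kontchakov, Mazzullo and Wolter (KR 2024). We first prove that concept satisfiability for the transitive logics $\Kfour$, $\Sfour$, $\GL$ and $\Grz$ is \ExpSpace-complete, with constant or expanding domains and with or without a global ontology. Without an ontology, this holds for any number of modalities. We then show that, with expanding domains, satisfiability under global ontology is decidable for $\K^n$, and that it is Ackermann-complete. Finally, we determine which of the remaining temporal cases are decidable. The modal results carry over to one-variable first-order modal logic with counting. In particular, the products $\Kfour\times\Diff$ and $\Sfour\times\Diff$ are decidable.
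\end{abstract}

\section{Introduction}

\emph{Referring expressions}, such as `the chair of the committee', identify an object, but which object they identify may depend on the moment of time or on what an agent considers possible. Expressions that behave in this way are called \emph{non-rigid designators}. If $\Box$ is read as `at all later states', then the concept inclusions
\begin{equation}\label{eq:chair}
\top\sqsubseteq\Diamond\top\sqcap\exists u.\{\mathsf{chair}\},\qquad
\{\mathsf{chair}\}\sqsubseteq\Box\neg\{\mathsf{chair}\}
\end{equation}
say that the committee carries on, that it always has a chair, and that nobody chairs it twice. Over transitive frames, every model of~\eqref{eq:chair} has infinitely many states, and the former chairs accumulate without bound. A single non-rigid name thus drives a counter.

\citet{AKMW24} introduced modal extensions of the free description logic (DL) $\ALCOud$ with non-rigid names and definite descriptions, and studied the effect of this counting on reasoning. They proved that concept satisfiability is \textsc{NExpTime}-complete for $\K^n$ and $\Sfive^n$. With expanding domains, they obtained decidability for several logics of frames without infinite chains, including $\GL$ and $\Grz$, by arguments that give no primitive recursive bound. Two basic problems remained open. The first is decidability for $\Kfour$ and $\Sfour$, under either domain assumption and with or without an ontology. The second is decidability for $\K^n$ under global ontology with expanding domains. It is listed as open again, already for the one-variable fragment, by \citet{AHKMW25}.

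In this paper we solve both problems and determine their exact complexity. Table~\ref{tab:results} summarises the outcome.

First, we show that for $\Kfour$, $\Sfour$, $\GL$ and $\Grz$ all four variants of the problem are \ExpSpace-complete. In the constant-domain case this contrasts with linear transitive frames, where reasoning is undecidable \citep{HK15}. The proof describes a world by the number of its elements of each type. If $\infty$ is admitted as a number, these descriptions form a compact space, and so there are maximal ones. An exchange argument shows that maximal descriptions can always be used as witnesses for diamonds.

Next, we prove that satisfiability under global ontology with expanding domains is Ackermann-complete for $\K^n$. The lower bound is the harder part. In a world with an expanding domain, counters can grow by mistake, and the language has no eventualities with which to force a faulty computation to end. We use branching to enforce an Ackermannian time limit instead.

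Finally, we turn to temporal DLs and decide the status of all entries marked as open in Table~2 of \citet{AKMW24}. Complete proofs of all results are given in the appendix.

\begin{table}[t]
\centering
\begin{tabular}{lccc}\toprule
modal logic & domain & concept sat. & concept sat.\ under global ont.\\\midrule
$\K^n$, $n\ge1$ & const. & \textsc{NExpTime}-c.$^{*}$ & undecidable$^{*}$\\
 & exp. & \textsc{NExpTime}-c.$^{*}$ & Ackermann-c.\ [T~\ref{thm:ack}]\\[3pt]
$L$ & const., exp. & \ExpSpace-c.\ [T~\ref{thm:trans}] & \ExpSpace-c.\ [T~\ref{thm:trans}]\\[3pt]
$L^n$, $n\ge2$ & const. & \ExpSpace-c.\ [T~\ref{thm:trans}] & undecidable$^{**}$\\
 & exp. & \ExpSpace-c.\ [T~\ref{thm:trans}] & Ackermann-c.\ [T~\ref{thm:ack}]\\\bottomrule
\end{tabular}
\caption{Reasoning in modal $\ALCOud$, for $L\in\{\Kfour,\Sfour,\GL,\Grz\}$. Entries marked $*$ are from \citet{AKMW24}, and the entry marked $**$ is from \citet{KSW26}.}\label{tab:results}
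\end{table}

\paragraph{Related Work}
One-variable modal logics with counting were studied by \citet{HK12,HK15} and \citet{Ham16}. \citet{AHKMW25} extended the decidability results for $\K^n$ and $\Sfive^n$ to large monodic fragments. We borrow their multiset version of the quasimodels of \citet{GKWZ03}. \citet{KSW26} showed that, once equality is present, fusions need not preserve decidability. The bounds for $n\ge2$ therefore cannot be obtained from a general transfer theorem. Without counting and with constant domains, \citet{HKr19} proved that $\Kfour\times\Sfive$ and $\Sfour\times\Sfive$ are \ExpSpace-complete. Our upper bound shows that counting adds nothing to this complexity, and our lower bound also covers expanding domains.

Selecting maximal points is a classical technique for transitive logics \citep{Fine85}. Well-quasi-orders were applied to expanding domains by \citet{GKWZ06}, and our Ackermannian procedure is an instance of the backward algorithm for well-structured systems \citep{ACJT96}. The idea of checking bounds on faulty counters in side branches comes from \citet{JL11}, who used it to prove a non-elementary lower bound for safety automata on data trees.

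\section{Preliminaries}\label{sec:prelim}

We use the language of \citet{AKMW24}, with a fixed number $n\ge1$ of modalities. \emph{Terms} and \emph{concepts} are given by
\[
\tau::=a\mid\iota C,\qquad
C::=A\mid\{\tau\}\mid\neg C\mid C\sqcap C\mid\exists r.C\mid\exists u.C\mid\Diamond_iC,
\]
where $a$ is an individual name, $A$ a concept name, $r$ a role name, $u$ the universal role and $1\le i\le n$. The symbols $\top,\bot,\sqcup,\Rightarrow,\forall,\Box_i$ are the usual abbreviations. An \emph{ontology} is a finite set of \emph{concept inclusions} (CIs) $C\sqsubseteq D$. The full language is based on $\ALCOud$. Omitting $\iota$ gives $\ALCOu$, and omitting $u$ as well gives $\ALCO$. A concept or ontology is \emph{role-free} if it has no role names; it may contain $u$. The \emph{modal depth} $\md(C)$ and the subconcepts of $C$ take into account the bodies of definite descriptions.

An \emph{interpretation} consists of a frame $(W,R_1,\dots,R_n)$ and, for each $w\in W$, a DL interpretation $\Imc_w$ with a non-empty domain $\Delta^w$, where $wR_iv$ implies $\Delta^w\subseteq\Delta^v$. We refer to this as the case of \emph{expanding domains}, and speak of \emph{constant domains} if all $\Delta^w$ coincide. Each $\Imc_w$ is a partial function on individual names, and the values of a name at different worlds are unrelated. The term $\iota C$ designates $d$ at $w$ if $C^{\Imc_w}=\{d\}$, and is undefined if $C^{\Imc_w}$ is not a singleton. The extension of $\{\tau\}$ consists of the value of $\tau$, and is empty if there is none. The role $u$ is $\Delta^w\times\Delta^w$, the other DL constructs are standard, and
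\[
(\Diamond_iC)^{\Imc_w}=\{d\in\Delta^w\mid d\in C^{\Imc_v}\text{ for some $v$ with }wR_iv\}.
\]

The frames for $\K^n$ are arbitrary. In frames for $\Kfour^n$ every $R_i$ is transitive. In frames for $\GL^n$ every $R_i$ is transitive and has no infinite chain $w_0R_iw_1R_i\cdots$, and so is irreflexive. The frames for $\Sfour^n$ and $\Grz^n$ are the reflexive closures of those for $\Kfour^n$ and $\GL^n$, respectively. We drop the index if $n=1$.

\paragraph{Ackermannian Complexity}
Let $h_0(z)=z+2$ and $h_{l+1}(z)=h_l^{z}(1)$, where the superscript denotes iteration, and let $\Ack(z)=h_{z+1}(z)$. The class \textsc{Ackermann} consists of the problems decidable in time $\Ack(p(\cdot))$ for some primitive recursive $p$. Hardness refers to primitive recursive many-one reductions. The class does not depend on which of the usual variants of the Ackermann function is chosen \citep[Section~4]{Sch16}. We need two known results.

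\begin{fact}[\citealp{FFSS11,Sch16}]\label{fact:length}
For every primitive recursive $g$ there is a primitive recursive $p$ with the following property. Let $\vec v_0,\vec v_1,\dots$ be a sequence in $\N^d$ such that the entries of $\vec v_j$ are at most $g(d+j)$, and $\vec v_j\not\le\vec v_l$ whenever $j<l$. Then the sequence has fewer than $\Ack(p(d))$ terms.
\end{fact}

A \emph{lossy counter machine} has finitely many states, counters $c$ and transitions $(q,c,\mathit{op},q')$. Such a transition leads from $(q,\vec v)$ to $(q',\vec v')$ if $\vec v'\le\vec v+\vec e_c$ (for an increment), if $\vec v'+\vec e_c\le\vec v$ (for a decrement), or if $\vec v'\le\vec v$ and $\vec v'(c)=0$ (for a zero test). Here $\vec e_c$ is the unit vector of $c$.

\begin{fact}[\citealp{Schn10}; {\citealp[Section~3.2]{Sch16}}]\label{fact:lcm}
It is Ackermann-hard to decide whether a given lossy counter machine can reach $(q_f,\vec0)$ from $(q_0,\vec0)$.
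\end{fact}

\section{Reasoning Problems and Reductions}\label{sec:red}

For each logic and each domain assumption, we consider two problems.
\begin{description}
\item[Concept Satisfiability:] Given $C_0$, is there an interpretation on a frame for the logic in which $C_0$ is non-empty at some world?
\item[Concept Satisfiability under Global Ontology:] Given $C_0$ and $\Omc$, is there such an interpretation in which, moreover, all CIs of $\Omc$ hold at all worlds?
\end{description}
Our upper bounds depend only on the number of distinct subconcepts of the input, so we may store concepts with shared subconcepts.

\paragraph{Eliminating Reflexivity}
Evaluating $D\sqcup\Diamond_iD$ over $R_i$ is the same as evaluating $\Diamond_iD$ over the reflexive closure of $R_i$. Replacing each $\Diamond_iD$ by $D\sqcup\Diamond_iD$ increases the number of subconcepts linearly, and gives the following.

\begin{proposition}\label{prop:refl}
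For both problems and both domain assumptions, $\Sfour^n$ is polytime-reducible to $\Kfour^n$, and $\Grz^n$ to $\GL^n$.
\end{proposition}

\paragraph{From One Modality to Two Transitive Ones}
The next reduction is standard, and is also used by \citet{KSW26}.

\begin{proposition}\label{prop:two}
Let $L\in\{\Kfour,\Sfour,\GL,\Grz\}$ and $n\ge2$. With both domain assumptions, concept satisfiability under global ontology for $\K$ is polytime-reducible to the same problem for $L^n$. The reduction introduces no role names or terms.
\end{proposition}

\section{Non-Rigid Designators and Counting}\label{sec:count}

Fix a concept $C_0$, a possibly empty ontology $\Omc$, a domain assumption, and one of the logics $\K^n$, $\Kfour^n$ and $\GL^n$. Let $\con$ be the set of subconcepts of $C_0$ and $\Omc$. A \emph{type} is a set $t\subseteq\con$ that respects the Boolean connectives and contains $D$ whenever $C\in t$ and $C\sqsubseteq D\in\Omc$. Let $T$ consist of the types and one more symbol $\absent$, which contains no concepts and stands for objects that do not exist yet. Put $k=|T|\le2^{|\con|}+1$.

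Let $\N_\infty=\N\cup\{\infty\}$. For $\x\in\N_\infty^T$, we write $\x(S)$ for the sum of $\x$ over $S\subseteq T$, and $\x[C]$ for its sum over the types containing $C$. For types $t,t'$, write $t\to_rt'$ if $D\in t'$ implies $\exists r.D\in t$, for all $\exists r.D\in\con$. We call $\x$ a \emph{quasistate} if $\x(\absent)$ is $0$ for constant domains and $\infty$ for expanding domains, some type $t$ has $\x(t)>0$, and the following hold for all such types and all concepts in $\con$:
\begin{enumerate}[label=\textbf{Q\arabic*},nosep]
\item $\x[\{a\}]\le1$;
\item $\{\iota C\}\in t$ iff $C\in t$ and $\x[C]=1$;
\item $\exists u.C\in t$ iff $\x[C]>0$;
\item if $\exists r.C\in t$, then $t\to_rt'$ for some type $t'$ with $C\in t'$ and $\x(t')>0$.
\end{enumerate}
Apart from the value at $\absent$, these conditions depend only on the \emph{profile} $\min(\x,2)$, taken componentwise.

For types $s,t$, write $s\prec_it$ if $C\in t$ implies $\Diamond_iC\in s$, for all $\Diamond_iC\in\con$. For $\Kfour^n$ and $\GL^n$ we also require that $\Diamond_iC\in t$ implies $\Diamond_iC\in s$. In addition, let $\absent\prec_it$ for every $t\in T$, while $s\prec_i\absent$ holds only for $s=\absent$. For $\Kfour^n$ and $\GL^n$, the relation $\prec_i$ is transitive.

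An \emph{$i$-flow} from $\x$ to $\y$ is a matrix $f\in\N_\infty^{T\times T}$ with row sums $\x$ and column sums $\y$ such that $f(s,t)>0$ implies $s\prec_it$. We write $\x\flow_i\y$ if there is such a flow, and $\x\flow_i^{s,t}\y$ if there is one with $f(s,t)>0$. A \emph{demand} of $\x$ is a triple $(i,s,C)$ with $\x(s)>0$ and $\Diamond_iC\in s$. It is \emph{met} by $\y$ if $\x\flow_i^{s,t}\y$ for some $t$ containing $C$. A set of quasistates is \emph{saturated} if all demands of its members are met by its members. The union $G^*$ of all saturated sets is saturated.

Given an interpretation of $\Omc$ on a frame for our logic, let $\x_w$ count the elements of each type at $w$. Every infinite cardinal is read as $\infty$, and $\x_w(\absent)$ is as prescribed above.

\begin{lemma}\label{lem:read}
Each $\x_w$ is a quasistate. If $wR_iv$ and some element has type $s$ at $w$ and type $t$ at $v$, then $\x_w\flow_i^{s,t}\x_v$. Hence all $\x_w$ belong to $G^*$.
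\end{lemma}

A \emph{quasimodel} is a rooted directed graph whose edges carry modalities and whose nodes $v$ carry quasistates $\x_v$, with $\x_v[C_0]>0$ at the root. A node $v$ is \emph{complete} if each demand $(i,s,C)$ of $\x_v$ is met by $\x_{v'}$ for some $i$-edge from $v$ to $v'$. The \emph{blocks} of a path are its maximal segments of edges with the same modality.

\begin{lemma}\label{lem:unravel}
Suppose there is a quasimodel in which either \textup{(a)} all nodes are complete, or \textup{(b)} $\Omc=\emptyset$ and every path from the root with fewer than $\md(C_0)$ blocks ends in a complete node. Then $C_0$ is satisfiable under $\Omc$. For $\Kfour^n$ and $\GL^n$, the frame can be chosen so that each $R_i$ is transitive and has no chain longer than the paths of $i$-edges in the quasimodel.
\end{lemma}

The treatment of transitive frames rests on the next two lemmas. The first says that a witness for a demand can be replaced by any later quasistate that realises the same type.

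\begin{lemma}[Exchange]\label{lem:exchange}
Let $\prec_i$ be transitive. If $\x\flow_i^{s,t}\y$, $\y\flow_i\z$ and $\z(t)>0$, then $\x\flow_i^{s,t}\z$.
\end{lemma}

The second says that a flow that can be undone can still be undone after elements are deleted, provided that infinite entries stay infinite.

\begin{lemma}[Reversal]\label{lem:reversal}
Let $\prec_i$ be transitive, let $f$ be an $i$-flow from $\x$ to $\y$, and suppose that $\y\flow_i\x$. Let $f'\le f$ be an $i$-flow from $\x'$ to $\y'$, where $\x'$ and $\y'$ are infinite at the same places as $\x$ and $\y$, respectively. Then $\y'\flow_i\x'$.
\end{lemma}

\section{Reasoning in Modal Free Description Logics}\label{sec:modal}

We now establish the new entries of Table~\ref{tab:results}, beginning with transitive frames.

\begin{theorem}\label{thm:trans}
Let $L\in\{\Kfour,\Sfour,\GL,\Grz\}$. With both constant and expanding domains, concept satisfiability for $L^n_{\ALCOud}$, $n\ge1$, and concept satisfiability under global ontology for $L_{\ALCOud}$ are \ExpSpace-complete. The lower bound holds for role-free concepts without terms.
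\end{theorem}

Here is the idea of the upper bound for $\Kfour$. The set $G^*$ is compact. Hence, among its members that realise a type $t$, each one lies below a $\flow$-maximal one. In example~\eqref{eq:chair}, the numbers of potential, current and former chairs may evolve as $(\infty,1,0),(\infty,1,1),\dots$, and the limit $(\infty,1,\infty)$ flows to itself. By the exchange lemma, maximal quasistates suffice as witnesses. If the same type is used for a witness twice along a path, then the two quasistates are equivalent and we can close a loop. This gives a tree of exponential depth with back edges. By the reversal lemma, its finite entries can be made doubly exponential, and so the tree can be explored in exponential space.

\begin{theorem}\label{thm:ack}
With expanding domains, concept satisfiability under global ontology is Ackermann-complete for $\K^n_{\ALCOud}$, $n\ge1$, and for $L^n_{\ALCOud}$ with $L\in\{\Kfour,\Sfour,\GL,\Grz\}$ and $n\ge2$. The lower bound holds for role-free ontologies without definite descriptions.
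\end{theorem}

For the upper bound, we approximate $G^*$ from above. With expanding domains the approximations are downward closed, and so they stabilise. For the lower bound, we run a lossy counter machine backwards together with a clock. At each step, a side branch verifies that the clock is below $\Ack(N)$. It does so by a recursion that verifies its own loop counters in further side branches. No branch ever has to return a result, so only safety conditions are needed.

Role-free concepts are a notational variant of the one-variable fragment of first-order modal logic with equality and non-rigid constants. One can also add the `elsewhere' quantifier, where $\exists^{\ne}u.C$ holds at $d$ if some element other than $d$ is in $C$. The corresponding condition on quasistates is that $\exists^{\ne}u.C\in t$ iff $\x[C]\ge2$, or $\x[C]=1$ and $C\notin t$. It depends only on the profile, so the upper bound proofs are unaffected. Conversely, a nominal can be replaced by a concept name $A$ with $A\sqsubseteq\neg\exists^{\ne}u.A$. Products with the logic $\Diff$ are the constant-domain case of the language with `elsewhere' \citep{HK12,HK15}. We obtain the following.

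\begin{corollary}
The bounds of Theorems~\ref{thm:trans} and~\ref{thm:ack} also hold for satisfiability in one-variable first-order modal logic with equality and non-rigid constants, or with the `elsewhere' quantifier. In particular, $\Kfour\times\Diff$ and $\Sfour\times\Diff$ are \ExpSpace-complete.
\end{corollary}

\section{Reasoning in Temporal Free Description Logics}\label{sec:temp}

Temporal concepts use the operators $\Diamond$ (`at some later instant') and $\Next$ (`at the next instant'). They are interpreted over $(\N,<)$ for $\LTL$, and over its finite initial segments for $\LTLf$. A superscript indicates that only one of the operators is allowed.

\begin{theorem}\label{thm:temp}
\textup{(1)} With expanding domains, concept satisfiability under global ontology is decidable for $\LTL^{\circ}_{\ALCOud}$.

\textup{(2)} With both constant and expanding domains, concept satisfiability is undecidable for $\LTL^\Diamond_{\ALCO}$ and $\LTL_{\ALCO}$. It is decidable but Ackermann-hard for $\LTLf^\Diamond_{\ALCO}$ and $\LTLf_{\ALCO}$.
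\end{theorem}

Item~(1) is a consequence of Theorem~\ref{thm:ack}. For Item~(2), we adapt the spy points of \citet[Lemma~6]{AKMW24} to the case without an ontology. An element can be told to report to the spy point from now on, and the elements that have been told so form an expanding domain.

\section{Discussion and Future Work}

We have classified reasoning with non-rigid designators over the standard transitive logics and completed the classification for $\K^n$. With a single transitive modality, the complexity depends neither on the domain assumption nor on the presence of an ontology. With two, a global ontology makes reasoning as hard as it is for $\K$.

Some questions remain. Theorem~\ref{thm:temp}~(1) gives only an Ackermannian upper bound, which we do not claim to be optimal. We have also not treated the monodic guarded fragment or the monodic two-variable fragment with counting, for which \citet{AHKMW25} ask about global consequence with expanding domains as well. The exchange and reversal lemmas do not depend on the first-order fragment. Our complexity bounds, however, use the fact that being a quasistate depends only on the profile, and this fails for the two-variable fragment with counting.

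\appendix

\section{Proofs for Section~\ref{sec:red}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Take a fresh concept name $P$. Let $\cdot^\dagger$ replace, recursively, each $\Diamond D$ by
\[
\Diamond_1(\neg\exists u.P\sqcap\Diamond_2(\exists u.P\sqcap D^\dagger)).
\]
We map $C_0$ to $\exists u.P\sqcap C_0^\dagger$, and each CI $C\sqsubseteq D$ to $\exists u.P\sqcap C^\dagger\sqsubseteq D^\dagger$.

Given a model of the translation, keep the worlds at which $P$ is non-empty. Put $wRv$ if $wR_1eR_2v$ for some $e$ at which $P$ is empty. Domains expand along $R$, and by induction each $D$ has the extension that $D^\dagger$ had before.

Conversely, given a model of the original input, make $P$ true of all elements. For each edge $wRv$, add a world $e$ with domain $\Delta^w$ and empty $P$, and put $wR_1e$ and $eR_2v$. The other relations are empty. No $R_i$ has a chain of two steps, so this is a frame for $\GL^n$ and $\Kfour^n$. Both on this frame and on its reflexive closure, $D^\dagger$ has at the old worlds the extension that $D$ had before.
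\end{proof}

\section{Proofs for Section~\ref{sec:count}}

A \emph{colouring} of a countable set $X$ is a map $\alpha\colon X\to T$. Its \emph{counts} are the sizes of the colour classes. If $\alpha(d)\prec_i\beta(d)$ for all $d\in X$, then the numbers of elements with each pair of colours form an $i$-flow between the counts of $\alpha$ and $\beta$. Conversely, let $f$ be a flow whose row sums are the counts of $\alpha$. Splitting each colour class according to its row gives a colouring $\beta$ with pair counts $f$. If $f(\alpha(d),t)>0$ for a given $d$, we can arrange that $\beta(d)=t$. It follows that $\flow_i$ is transitive whenever $\prec_i$ is.

\begin{proof}[Proof of Lemma~\ref{lem:read}]
Conditions \textbf{Q1}--\textbf{Q4} follow from the semantics. For types $s,t$, let $f(s,t)$ count the elements of $\Delta^w$ with type $s$ at $w$ and type $t$ at $v$. Let $f(\absent,t)$ count the elements of $\Delta^v\setminus\Delta^w$ with type $t$, and put $f(\absent,\absent)=\x_w(\absent)$ and $f(s,\absent)=0$. Reading infinite cardinals as $\infty$ commutes with finite sums, so $f$ is the required flow. Every demand of $\x_w$ is therefore met by some $\x_v$, and the set of all $\x_w$ is saturated.
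\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unravel}]
We build a tree of worlds. Each world $w$ has a node $v(w)$ and a colouring $\alpha_w$ of a fixed countable set $X$ with counts $\x_{v(w)}$. We start with the root of the quasimodel. If $v(w)$ is complete, then for each $d\in X$ and each $\Diamond_iC\in\alpha_w(d)$ we take an $i$-edge to a node $v'$ and a flow that meet the demand $(i,\alpha_w(d),C)$. We add an $i$-child $w'$ with $v(w')=v'$, whose colouring realises this flow and has $C\in\alpha_{w'}(d)$.

Let $R_i$ be the $i$-child relation for $\K^n$, and its transitive closure otherwise. In both cases, $wR_iw'$ implies $\alpha_w(d)\prec_i\alpha_{w'}(d)$ for all $d$. The claim about the lengths of chains is clear.

Put $\Delta^w=\{d\mid\alpha_w(d)\ne\absent\}$. These domains are non-empty and satisfy the domain assumption. Let $d\in A^{\Imc_w}$ iff $A\in\alpha_w(d)$, and $(d,e)\in r^{\Imc_w}$ iff $\alpha_w(d)\to_r\alpha_w(e)$. Let $a$ designate the element whose colour contains $\{a\}$, if there is one; it is unique by \textbf{Q1}. We claim that
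\[
d\in C^{\Imc_w}\quad\text{iff}\quad C\in\alpha_w(d),\qquad\text{for }d\in\Delta^w\text{ and }C\in\con.
\]
In case~(b) we claim this only if $\md(C)+b(w)\le\md(C_0)$, where $b(w)$ is the number of blocks of the path to $w$. The proof is by induction on $C$. The DL constructs are handled by \textbf{Q2}--\textbf{Q4}. For $\Diamond_iC$, the direction from left to right follows from the definition of $\prec_i$, and the converse from the choice of children. In case~(b), note that $b(w)<\md(C_0)$ here, so $v(w)$ is complete, and that $wR_iw'$ implies $b(w')\le b(w)+1$. The claim shows that $C_0$ is non-empty at the root and that $\Omc$ holds everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Realise the two flows by colourings $\alpha,\beta,\gamma$ of one set. Take $d$ with $\alpha(d)=s$ and $\beta(d)=t$, and take $e$ with $\gamma(e)=t$. Swap the values of $\gamma$ at $d$ and $e$. This preserves the counts $\z$. We have $\alpha(d)\prec_it$, and
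\[
\alpha(e)\prec_i\gamma(e)=t=\beta(d)\prec_i\gamma(d).
\]
So $\alpha$ and the new colouring give a flow from $\x$ to $\z$ that uses the pair $(s,t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reversal}]
We omit the index $i$. Let $g$ be a flow from $\y$ to $\x$. Call a pair $(s,t)$ \emph{one-way} if $f(s,t)>0$ and $t\not\prec s$. We first show that for such a pair there are $a,b\in T$ with
\begin{equation}\label{eq:oneway}
a\prec s,\quad\y(a)=\infty,\qquad t\prec b,\quad\x(b)=\infty.
\end{equation}
Let $U=\{b\mid t\prec b\}$, so that $s\notin U$. By transitivity, $g$ sends all of $U\cup\{t\}$ into $U$. Likewise $f$ sends $U$ into $U$, and it also sends at least one unit from $s$ to $t$. Hence
\[
\x(U)+1\le\y(U\cup\{t\})\le\x(U),
\]
and so $\x(U)=\infty$. Dually, let $V=\{a\mid a\prec s\}$, so that $t\notin V$. Everything that $f$ sends into $V$, or that $g$ sends into $V\cup\{s\}$, comes from $V$. Hence $\y(V)+1\le\x(V\cup\{s\})\le\y(V)$, and $\y(V)=\infty$. This proves~\eqref{eq:oneway}.

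Now define $g'$ as the sum of the following contributions:
\begin{itemize}[nosep]
\item $\infty$ at each pair where $g$ is infinite;
\item $f'(s,t)$ at $(t,s)$, whenever $t\prec s$;
\item $f'(s,t)$ at both $(t,b)$ and $(a,s)$, for each one-way pair $(s,t)$, with $a,b$ as in~\eqref{eq:oneway}.
\end{itemize}
All the pairs used belong to $\prec$. If $\y(t)=\infty$, then row $t$ of $g$ has an infinite entry, so row $t$ of $g'$ has sum $\infty=\y'(t)$. If $\y(t)$ is finite, then row $t$ of $g$ has no infinite entry and $t$ is never chosen as $a$. So row $t$ of $g'$ has sum $\sum_sf'(s,t)=\y'(t)$. By symmetry, the column sums of $g'$ are $\x'$.
\end{proof}

\section{Proofs for Section~\ref{sec:modal}}

\subsection{Proof of Theorem~\ref{thm:trans}: Upper Bound}

By Proposition~\ref{prop:refl}, it suffices to consider $\Kfour^n$ and $\GL^n$. We begin with the existence of maximal witnesses.

\begin{lemma}\label{lem:max}
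For each modality $i$ and type $t$, there is a set $M_{i,t}\subseteq G^*$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item if $\y\in G^*$ and $\x\flow_i^{s,t}\y$, then $\x\flow_i^{s,t}\z$ for some $\z\in M_{i,t}$;
\item if $\z,\z'\in M_{i,t}$ and $\z\flow_i\z'$, then $\z=\z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\N_\infty$ as the one-point compactification of $\N$. Addition is continuous and the profile is locally constant, so the quasistates form a compact set. The $i$-flows form a compact set, as do those with $f(s,t)\ge1$. Taking row and column sums, we see that $\flow_i$ and $\flow_i^{s,t}$ are closed relations.

We show that $G^*$ is closed. Suppose that $\x_j\in G^*$ converge to $\x$, and let $(i,s,C)$ be a demand of $\x$. For almost all $j$, it is a demand of $\x_j$, and so $\x_j\flow_i^{s,t_j}\y_j$ for some $\y_j\in G^*$ and some $t_j$ containing $C$. On a subsequence, $t_j$ is constant and the $\y_j$ converge. Their limit meets the demand of $\x$. Thus the closure of $G^*$ is saturated, and so equals $G^*$.

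The set $G_t=\{\y\in G^*\mid\y(t)>0\}$ is therefore compact. The reflexive closure $\preceq$ of $\flow_i$ is a closed preorder on it. If $\y$ ranges over a non-empty chain, then the sets $\{\z\in G_t\mid\y\preceq\z\}$ are closed, non-empty and nested. They have a common point, which is an upper bound of the chain. By Zorn's lemma, each member of $G_t$ lies below a maximal one. Let $M_{i,t}$ contain one representative of each equivalence class of maximal members. Then (ii) is immediate, and (i) follows from Lemma~\ref{lem:exchange}.
\end{proof}

Consider a rooted tree whose nodes $v$ carry quasistates $\x_v$, and whose non-root nodes carry \emph{labels} $(i_v,t_v)$ consisting of a modality and a type. We identify a non-root node with the $i_v$-edge entering it, so that the path to $v$ is divided into blocks of nodes. Call $v$ \emph{closed} if an earlier node $\bar v$ of the last block of this path has the same label. For $m\in\N_\infty$, the tree is an \emph{$m$-witness tree} if the following hold.
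\begin{enumerate}[label=\textbf{W\arabic*}]
\item The root $v$ has $\x_v[C_0]>0$.
\item Closed nodes and nodes whose path has $m$ blocks are leaves. Every other node $v$ has one child $v'$ for each demand $(i,s,C)$ of $\x_v$, and no further children. This child has a label $(i,t)$ with $C\in t$ and $\x_v\flow_i^{s,t}\x_{v'}$.
\item For $\Kfour^n$, every closed node $v$ satisfies $\x_v\flow_{i_v}\x_{\bar v}$. For $\GL^n$, there are no closed nodes.
\end{enumerate}
There are $k-1$ types, so a block has at most $k$ nodes. For finite $m$, the depth is thus at most $mk$, and there are at most $N=(k|\con|+1)^{mk}$ nodes.

\begin{lemma}\label{lem:tree}
If $C_0$ is satisfiable under $\Omc$, then there is an $m$-witness tree for every $m\in\N_\infty$. Conversely, let $m=\md(C_0)+2$, and suppose that $\Omc=\emptyset$ or $n=1$. If there is an $m$-witness tree, then $C_0$ is satisfiable under $\Omc$.
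\end{lemma}

\begin{proof}
Take a model, and put at the root the quasistate $\x_w$ of a world where $C_0$ is non-empty.

For $\Kfour^n$, we have $\x_w\in G^*$ by Lemma~\ref{lem:read}. By Lemma~\ref{lem:max}~(i), we can build the tree so that each node with label $(i,t)$ carries a member of $M_{i,t}$. If $v$ is closed, then composing the flows along its block gives $\x_{\bar v}\flow_{i_v}\x_v$. By Lemma~\ref{lem:max}~(ii) the two quasistates are equal, and \textbf{W3} follows.

For $\GL^n$, we assign worlds to the nodes and use their quasistates. Given a demand $(i,s,C)$ at a world $w$, take an element of type $s$ and a world $w'$ with $wR_iw'$ at which this element has a type $t$ containing $C$. Among $w'$ and its $R_i$-successors, choose a world $w''$ that realises $t$ and has no $R_i$-successor realising $t$. It exists because there are no infinite chains. Lemmas~\ref{lem:read} and~\ref{lem:exchange} give $\x_w\flow_i^{s,t}\x_{w''}$. We assign $w''$ and the label $(i,t)$ to the child. Later nodes of the same block are assigned $R_i$-successors of $w''$, so this label is not repeated.

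For the converse, let $v$ be a closed node with label $(i,t)$ and parent $p$. Delete $v$ and redirect its incoming edge to $\bar v$. We have $\x_p\flow_i^{s,t}\x_v\flow_i\x_{\bar v}$ and $\x_{\bar v}(t)>0$. By Lemma~\ref{lem:exchange}, the demand that was met by $\x_v$ is also met by $\x_{\bar v}$. Do this for all closed nodes. Since $v$ and $\bar v$ lie in the same block, every path from the root to a node of the resulting quasimodel has as many blocks as the tree path to that node. If $n=1$, no path has more than one block, and Lemma~\ref{lem:unravel}~(a) applies. If $\Omc=\emptyset$, then Lemma~\ref{lem:unravel}~(b) applies. For $\GL^n$ the quasimodel is a finite tree, so we obtain a frame for $\GL^n$.
\end{proof}

\begin{lemma}\label{lem:small}
If $m$ is finite and there is an $m$-witness tree, then there is one in which all finite entries are at most $B=(2k+1)N$.
\end{lemma}

\begin{proof}
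For each non-root node $v$, fix a flow $f_v$ from the quasistate of its parent to $\x_v$ as in \textbf{W2}, with $f_v(s_v,t_v)>0$ for the type $s_v$ of the corresponding demand. Working downwards from the root, realise all these flows by colourings $\alpha_v$ of a single set $X$. The \emph{run} of $d\in X$ is the map $v\mapsto\alpha_v(d)$. There are finitely many runs. Let $X'\subseteq X$ consist of
\begin{itemize}[nosep]
\item all elements whose run is shared by infinitely many elements;
\item $\min(\x_v(t),2)$ elements with $\alpha_v$-colour $t$, for each node $v$ and each $t\in T$;
\item one element counted by $f_v(s_v,t_v)$, for each non-root node $v$.
\end{itemize}
Let $\x'_v$ and $f'_v$ be the counts and pair counts on $X'$. Then $\x'_v$ has the same profile and the same infinite entries as $\x_v$. A finite colour class contains no element of the first kind, so the finite entries of $\x'_v$ are at most $B$. Thus $\x'_v$ is a quasistate with the same demands as $\x_v$, and \textbf{W1} and \textbf{W2} are preserved.

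For \textbf{W3}, let $v$ be closed, let $i=i_v$, and consider an edge from $p$ to $p'$ on the path from $\bar v$ to $v$. Going from $p'$ down to $v$, back to $\bar v$ and down to $p$ shows that $\x_{p'}\flow_i\x_p$. Since $f'_{p'}\le f_{p'}$, Lemma~\ref{lem:reversal} gives $\x'_{p'}\flow_i\x'_p$. Composing these flows along the path yields $\x'_v\flow_i\x'_{\bar v}$.
\end{proof}

Let $m=\md(C_0)+2$. The depth $mk$ and the number $\log B$ are at most exponential in the input, so a branch of a tree as in Lemma~\ref{lem:small} can be stored in exponential space. The flows can be guessed with entries in $\{0,\dots,B,\infty\}$: an entry above $B$ lies in a row and a column with infinite sums, and can be raised to $\infty$. We can therefore guess and verify the tree depth-first in exponential space. Savitch's theorem completes the proof.

\subsection{Proof of Theorem~\ref{thm:trans}: Lower Bound}

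We use one modality; any other relations can be taken to be empty or the identity. Recall that \ExpSpace{} is alternating exponential time \citep{CKS81}. Fix an alternating Turing machine for an \ExpSpace-hard language, and an input. We may assume that the initial state $q_0$ is existential and that there are two transitions $\delta_0(q,\sigma)$ and $\delta_1(q,\sigma)$ for each non-halting state $q$ and symbol $\sigma$. We may also assume that the head never moves to the left of cell $0$, and that all computations halt in fewer than $2^\ell-1$ steps, where $\ell$ is polynomial in the length of the input.

A \emph{record} is a tuple $(\tau,p,q,\sigma,b,\lambda)$ with $0\le\tau,p<2^\ell$ and $-1\le\lambda<2^\ell$. It states that at time $\tau$ the machine is in the non-halting state $q$, reads $\sigma$ in cell $p$ and applies $\delta_b$, and that $p$ was last visited at time $\lambda$. The value $-1$ means `never'. A record $\rho$ determines the next state $q'(\rho)$, the written symbol $\sigma'(\rho)$ and the next position $p'(\rho)$.

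Take two tuples $W$ and $E$ of concept names, each coding a record in binary. The first is the record of the world. The second is the record held by an element, and a concept name $H$ says that the element holds one. Conditions in square brackets below are expressed by Boolean concepts of polynomial size. Put
\[
\mathsf{Next}_b=[\tau_W=\tau_E+1,\ p_W=p'(E),\ q_W=q'(E),\ b_W=b].
\]
Let $\Psi$ be the conjunction of the following:
\begin{enumerate}[label=\textbf{H\arabic*},nosep]
\item $[W\text{ codes a record}]$, and $Y\Rightarrow\forall u.Y$ for each $Y$ in $W$;
\item $H\Rightarrow\Box H$, and both $H\sqcap Y\Rightarrow\Box Y$ and $H\sqcap\neg Y\Rightarrow\Box\neg Y$ for each $Y$ in $E$;
\item $\exists u.(H\sqcap[E=W])$;
\item $H\sqcap[E=W]$ implies $\Diamond\mathsf{Next}_0\sqcup\Diamond\mathsf{Next}_1$ if $q'(E)$ is existential, $\Diamond\mathsf{Next}_0\sqcap\Diamond\mathsf{Next}_1$ if it is universal, and $\bot$ if it is rejecting;
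\item $[\lambda_W<\tau_W]$, and $[\lambda_W=-1]\Rightarrow[\sigma_W\text{ is the initial content of cell }p_W]$;
\item $H\sqcap[\tau_E<\tau_W,\ p_E=p_W]\Rightarrow[\tau_E\le\lambda_W]$;
\item $H\sqcap[\tau_E=\lambda_W]\Rightarrow[p_E=p_W,\ \sigma'(E)=\sigma_W]$.
\end{enumerate}
Let $C_0=[\tau_W=0,\ p_W=0,\ q_W=q_0]\sqcap\forall u.\Psi\sqcap\Box\forall u.\Psi$.

Suppose that the machine accepts. Take the steps of an accepting computation tree both as the worlds and as the constant domain. At a world $w$, let $W$ code the record of $w$. For an element $d$, let $E$ code the record of $d$, and let $H$ hold iff $d$ is $w$ or an ancestor of $w$. Then $C_0$ holds at the root, both for the strict descendant relation and for its reflexive closure. So it is satisfiable in all the settings of the theorem.

Conversely, suppose that $C_0$ is non-empty at $w_0$ on a transitive frame with expanding domains. By \textbf{H1}, each world considered has a single record. Consider a chain $w_0Rw_1R\cdots Rw_j$ obtained by following the diamonds in \textbf{H4} for elements supplied by \textbf{H3}. We show by induction on $j$ that the components $\tau,p,q,\sigma,b$ of its records describe the first $j+1$ steps of a computation. Only the symbol read at $w_j$ needs an argument. By \textbf{H2} and \textbf{H3}, each earlier record is held by some element at $w_j$. If $\lambda_W=-1$ at $w_j$, then the cell has not been visited, by \textbf{H6}, and the symbol is correct by \textbf{H5}. Otherwise $0\le\lambda_W<j$. By \textbf{H7}, step $\lambda_W$ wrote this symbol in this cell, and by \textbf{H6} no later step visited it. Now \textbf{H4} provides a computation tree that never rejects. All computations halt, so the machine accepts.

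\subsection{Proof of Theorem~\ref{thm:ack}: Upper Bound}

We first consider $\K^n$ and $\Kfour^n$. By Lemmas~\ref{lem:read} and~\ref{lem:unravel}~(a), $C_0$ is satisfiable under $\Omc$ iff $\x[C_0]>0$ for some $\x\in G^*$. Let $G_0$ be the set of all quasistates, and $G_{j+1}$ the set of those whose demands are all met in $G_j$. Then $G_0\supseteq G_1\supseteq\dots\supseteq G^*$, and $G_j=G_{j+1}$ implies $G_j=G^*$. For quasistates, write $\x\trianglelefteq\y$ if $\x\le\y$ and the two have the same profile. Put $\theta_j=2k^j$.

\begin{lemma}\label{lem:approx}
Let $\y\in G_j$. Then $G_j$ contains \textup{(i)} every $\x\trianglelefteq\y$, and \textup{(ii)} every vector obtained from $\y$ by raising some entries that are at least $\theta_j$ to $\infty$. Consequently, membership of a quasistate $\x$ in $G_j$ depends only on $\min(\x,\theta_j)$.
\end{lemma}

\begin{proof}
Both operations preserve the profile, and hence the demands. This settles $j=0$. Let $\y\in G_{j+1}$, and let a demand be met by a flow $f$ from $\y$ to $\z\in G_j$ with $f(s,t)>0$.

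For (i), realise $f$ by colourings $\alpha$ and $\beta$. Change the $\alpha$-colour of some elements to $\absent$ so that the counts become $\x$, sparing one element with colours $(s,t)$. This is possible because $\x(s)>0$ and $\x(\absent)=\infty$. Since $\absent\prec_it'$ for all $t'$, we obtain $\x\flow_i^{s,t}\z$.

For (ii), each row to be raised has sum at least $k\theta_j$, and so contains an entry that is at least $\theta_j$. Raise this entry to $\infty$. The new column sums arise from $\z$ by raising entries that are at least $\theta_j$ to $\infty$. They belong to $G_j$ by the induction hypothesis.

Finally, if $\min(\x,\theta_j)=\min(\y,\theta_j)$ and $\y\in G_j$, then we apply (ii) to all large entries of $\y$, followed by (i).
\end{proof}

We represent $G_j$ by its members whose entries at types are at most $\theta_j$. To test whether such a candidate for $G_{j+1}$ has a demand met in $G_j$, it suffices to try flows with $f(\absent,\absent)=\infty$ and all other entries at most $\theta_{j+1}$. Indeed, the rows of types are bounded by the candidate, and each $f(\absent,t)$ with $t\ne\absent$ can be truncated at $\theta_j$. So $G_{j+1}$ can be computed, and compared with $G_j$, in time elementary in $j$ and the input size.

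As long as $G_j\ne G_{j+1}$, choose $\x_j\in G_j\setminus G_{j+1}$ with entries at most $\theta_{j+1}$ at all types. For $j<l$ we have $\x_l\in G_{j+1}$, so $\x_j\not\trianglelefteq\x_l$ by Lemma~\ref{lem:approx}. Code $\x_j$ by the numbers $\x_j(t)$ and $2\monus\x_j(t)$, for all types $t$, where $\monus$ is truncated subtraction. The product order on the codes corresponds to $\trianglelefteq$. By Fact~\ref{fact:length}, the sequence $G_j$ stabilises within $\Ack(p(k))$ steps, for a fixed primitive recursive $p$. Hence the problem is in \textsc{Ackermann}.

Next, $C_0$ is satisfiable under $\Omc$ for $\GL^n$ iff it is satisfiable for $\Kfour^n$ under
\[
\Omc\cup\{\top\sqsubseteq\Box_i^{k+1}\bot\mid1\le i\le n\},
\]
where $k$ is computed from $C_0$ and $\Omc$. From right to left, the new CIs exclude infinite chains. From left to right, Lemma~\ref{lem:tree} provides an $\infty$-witness tree without closed nodes. All its nodes are complete and its blocks have at most $k$ nodes, so Lemma~\ref{lem:unravel}~(a) gives the required model. This reduction takes exponential time. Proposition~\ref{prop:refl} covers $\Sfour^n$ and $\Grz^n$.

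\subsection{Proof of Theorem~\ref{thm:ack}: Lower Bound}

By Proposition~\ref{prop:two}, it is enough to treat $\K$ with one modality.

A \emph{branching program} has finitely many states, counters and rules. A \emph{rule} for a state consists of a set of \emph{tests} $c\le m$, with $m$ in unary, and a set of \emph{branches} $(q',U)$. The update $U$ assigns to each counter one of the expressions $0$, $c'+1$ and $c'\monus z$, where $c'$ is a counter and $z\in\{0,1,2\}$. These assignments are performed simultaneously. A set $S$ of configurations $(q,\vec v)$ is \emph{invariant} if, for each of its members, there is a rule for $q$ whose tests hold at $\vec v$ and all of whose branches lead to members $(q',U(\vec v))$ of $S$. A configuration is \emph{safe} if it belongs to an invariant set. The safe configurations themselves form an invariant set.

\begin{lemma}\label{lem:program}
Safety of a configuration $(q,\vec0)$ is polytime-reducible to concept satisfiability for $\K$ under a role-free $\ALCOu$ ontology with expanding domains.
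\end{lemma}

\begin{proof}
We use concept names $Q_q$ for states, $S_\rho$ for rules, $E_e$ for the branches of each rule and $A_c$ for counters, and one more name $F$. Let $N_{c,m}=\{a_{c,1}\}\sqcup\dots\sqcup\{a_{c,m}\}$, with $N_{c,0}=\bot$. For all states $q$, rules $\rho$ and branches $e=(q',U)$ of $\rho$, the ontology contains
\begin{align*}
Q_q&\sqsubseteq\textstyle\bigsqcup_{\rho'\text{ a rule for }q}\forall u.S_{\rho'},\\
S_\rho\sqcap A_c&\sqsubseteq N_{c,m}&&\text{if $c\le m$ is a test of $\rho$},\\
S_\rho&\sqsubseteq\Diamond\forall u.(E_e\sqcap Q_{q'}),\\
S_\rho\sqcap A_{c'}\sqcap\neg N_{c',z}&\sqsubseteq\Box(E_e\Rightarrow A_c)&&\text{if $U(c)=c'\monus z$},\\
S_\rho\sqcap A_{c'}&\sqsubseteq\Box(E_e\Rightarrow A_c\sqcap\neg F)&&\text{if $U(c)=c'+1$},\\
E_e&\sqsubseteq\exists u.(A_c\sqcap F)&&\text{if $U(c)=c'+1$}.
\end{align*}
We claim that $(q,\vec0)$ is safe iff $Q_q$ is satisfiable under this ontology.

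Given a model, consider all $(q,\vec v)$ for which there is a world $w$ with $Q_q^{\Imc_w}\ne\emptyset$ and $\vec v(c)\le|A_c^{\Imc_w}|$ for all $c$. These configurations form an invariant set. Indeed, the first CI selects a rule, and the second shows that its tests hold. The third provides a successor world for each branch, and the last three ensure that $A_c$ has at least $U(\vec v)(c)$ elements there.

Conversely, unfold a safe configuration $(q,\vec0)$ into a tree by choosing at each node a rule that preserves safety. A node of depth $j$ has domain $\{0,\dots,j\}$, with $F=\{j\}$. The names for its state, its chosen rule and its incoming branch hold of all elements, and the other names $Q_q,S_\rho,E_e$ are empty. Let $a_{c,l}$ designate the $l$th smallest element of $A_c$, if there is one. All $A_c$ are empty at the root. In a child, $A_c$ is empty if $U(c)=0$. It is the parent's $A_{c'}$ without its $z$ smallest elements if $U(c)=c'\monus z$, and the parent's $A_{c'}$ together with the new element if $U(c)=c'+1$. Then $|A_c|$ is always the value of $c$, and all CIs hold.
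\end{proof}

We now define the program that checks an Ackermannian bound. For $N\ge1$, it has states $P_0,\dots,P_N$ and counters $x,j_0,\dots,j_N$. Counters that are not mentioned in a branch keep their values. Each $P_l$ has two rules. The first has the test $x\le0$ and no branches. The second has the following two parts.
\begin{description}
\item[Check.] For $l<N$, a branch to $P_{l+1}$ with $x:=j_l$ and $j_{l+1}:=j_{l+1}+1$. For $l=N$, the test $j_N\le N-1$.
\item[Descent.] For $l>0$, a branch to $P_{l-1}$ with $j_{l-1}:=0$. For $l=0$, a branch to $P_0$ with $x:=x\monus2$ and $j_0:=j_0+1$.
\end{description}

\begin{lemma}\label{lem:bound}
A configuration with state $P_N$ and $j_N=0$ is safe iff $x<\Ack(N)$.
\end{lemma}

\begin{proof}
Write $J$ for $(j_{l+1},\dots,j_N)$. By downward induction on $l$, define
\[
\beta_l(j_l,J)=h_l^{\,\gamma\monus j_l}(1),\qquad\text{where }
\gamma=\begin{cases}\beta_{l+1}(j_{l+1}+1,j_{l+2},\dots,j_N)&\text{if }l<N,\\N&\text{if }l=N.\end{cases}
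\]
All these numbers are positive, and $\beta_N(0)=h_N^N(1)=\Ack(N)$. If $j_l\ge\gamma$, then $\beta_l(j_l,J)=1$. If $j_l<\gamma$, then
\begin{equation}\label{eq:beta}
\beta_l(j_l,J)=h_l\bigl(\beta_l(j_l+1,J)\bigr)=
\begin{cases}\beta_0(j_0+1,J)+2&\text{if }l=0,\\\beta_{l-1}(0,j_l,J)&\text{if }l>0,\end{cases}
\end{equation}
where the last case uses $h_l(z)=h_{l-1}^z(1)$.

The configurations with state $P_l$ and $x<\beta_l(j_l,J)$, for $0\le l\le N$, form an invariant set. If $x=0$, we use the first rule. Otherwise $j_l<\gamma$, and we use the second. The inequality $j_l<\gamma$ is exactly what the check requires, and the descent stays in the set by~\eqref{eq:beta}. This proves one direction.

For the other, call $(l;j_l,J)$ \emph{sound} if every safe configuration with state $P_l$ and these counter values has $x<\beta_l(j_l,J)$. We prove the following by induction on $l$:
\begin{quote}
for every $J$, if $l=N$ or $(l+1;j_{l+1}+1,j_{l+2},\dots,j_N)$ is sound, then $(l;j_l,J)$ is sound for every $j_l$.
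\end{quote}
Under the assumption, the second rule can preserve safety only if $j_l<\gamma$. So, for $j_l\ge\gamma$, a safe configuration has $x=0$, as required. For $j_l<\gamma$, we use downward induction on $j_l$, and may assume that $(l;j_l+1,J)$ is sound. If $x=0$ there is nothing to prove, so suppose that the descent leads to a safe configuration. If $l=0$, then $x\monus2<\beta_0(j_0+1,J)$, and~\eqref{eq:beta} gives $x<\beta_0(j_0,J)$. If $l>0$, then the statement for $l-1$, applied to the tuple $(j_l,J)$, shows that $(l-1;0,j_l,J)$ is sound. Again~\eqref{eq:beta} gives $x<\beta_l(j_l,J)$. The case $l=N$ and $j_N=0$ completes the proof.
\end{proof}

It remains to reduce the problem of Fact~\ref{fact:lcm} to safety. A \emph{backward step} for a transition $(q,c,\mathit{op},q')$ takes $(q',\vec v')$ to $(q,\vec v)$, where $\vec v$ is the least vector from which the transition leads to $(q',\vec v')$. For an increment, it performs $c:=c\monus1$. For a decrement, it performs $c:=c+1$. For a zero test, it requires $c=0$ and changes no counter. Backward steps are monotone and remain possible on smaller vectors. Hence $(q_f,\vec0)$ is reachable from $(q_0,\vec0)$ iff some sequence of backward steps leads from $(q_f,\vec0)$ to $(q_0,\vec0)$.

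In a shortest such sequence, no configuration is below a later one with the same state, since otherwise the steps between them could be omitted. The counters grow by at most one per step. Number the states $1,\dots,s$ and code state $q$ by the two coordinates $q$ and $s-q$. Fact~\ref{fact:length} then gives a number $N\ge1$, primitive recursive in the size of the machine, such that a shortest sequence has fewer than $\Ack(N)$ steps.

Extend the program of Lemma~\ref{lem:bound} by the states and counters of the machine and a counter $\mathit{clock}$. Each transition $(q,c,\mathit{op},q')$ gives a rule for $q'$, which has the test $c\le0$ if $\mathit{op}$ is a zero test. This rule has two branches. One goes to $q$, performs the backward step and increments $\mathit{clock}$. The other goes to $P_N$ with $x:=\mathit{clock}$ and $j_N:=0$. The state $q_0$ has one more rule, without branches, which tests that all counters of the machine are zero.

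By Lemma~\ref{lem:bound}, a backward step can preserve safety only while $\mathit{clock}<\Ack(N)$, and in that case its second branch is safe. So $(q_f,\vec0)$ is safe iff at most $\Ack(N)$ backward steps lead from it to $(q_0,\vec0)$. By the choice of $N$, this holds iff the machine reaches $(q_f,\vec0)$ from $(q_0,\vec0)$. Lemma~\ref{lem:program} completes the reduction.

\section{Proofs for Section~\ref{sec:temp}}

\begin{proof}[Proof of Theorem~\ref{thm:temp}]
(1) Read $\Next$ as the diamond of $\K$. Add to the ontology $\top\sqsubseteq\Diamond\top$, and $\Diamond D\sqsubseteq\Box D$ for each subconcept $\Next D$ of the input. Every temporal model satisfies these CIs. Conversely, given a model for $\K$, take an infinite path from a world where $C_0$ is non-empty. By induction on subconcepts, the interpretations along this path form a temporal model in which all subconcepts keep their extensions. Now apply Theorem~\ref{thm:ack}.

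(2) For $\ALCO$ concepts without an ontology, the two domain assumptions give the same problem. Indeed, extend every $\Delta^t$ to the union of all domains, leaving the new elements outside all concept names and roles. By induction, no element of the old $\Delta^t$ changes its membership in any $\ALCO$ concept at $t$.

We use two known results on concept satisfiability with expanding domains. It is decidable for $\LTLf_{\ALCOud}$ \citep[Theorem~16]{AKMW24}, which gives our upper bound. For role-free concepts, it is undecidable for $\LTL^\Diamond_{\ALCOu}$ and Ackermann-hard for $\LTLf^\Diamond_{\ALCOu}$. These bounds are due to \citet{HK15} for the `elsewhere' quantifier, and the translation of \citet[Theorem~10~(2)]{AKMW24} introduces no role names. It therefore suffices to eliminate $u$ from a role-free concept $C_0$.

Take a fresh role name $r$, a fresh individual name $e$, and a fresh concept name $X_D$ for each subconcept $\exists u.D$ of $C_0$. Put $Z_D=\exists r.(\{e\}\sqcap X_D)$, and let $\cdot^*$ replace each outermost $\exists u.D$ by $Z_D$. Write $\Box^+C$ for $C\sqcap\Box C$. Let $\Theta$ be the conjunction of $\exists r.\{e\}$ and all $D^*\Rightarrow Z_D$. Let $C_0'$ be the conjunction of $C_0^*$, $\Box^+\Theta$ and all concepts
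\begin{equation}\label{eq:tag}
\Box^+\bigl(Z_D\Rightarrow\exists r.(D^*\sqcap\Box^+\Theta)\bigr).
\end{equation}
A model of $C_0$ becomes a model of $C_0'$ if we interpret $r$ as $u$, each $X_D$ as $\exists u.D$, and $e$ as any element.

Conversely, suppose that $d_0$ satisfies $C_0'$ at some instant, which we may take to be $0$. Let $\Gamma^t$ be the extension of $\Box^+\Theta$ at $t$. These sets expand and contain $d_0$. Restrict the interpretation at $t$ to $\Gamma^t$, and let a name be undefined if its value lies outside $\Gamma^t$. We show by induction that an element of $\Gamma^t$ satisfies a subconcept $C$ of $C_0$ in the restriction iff it satisfies $C^*$ in the original. Only the case $\exists u.D$ is not immediate. Every element of $\Gamma^t$ has an $r$-edge to the value of $e$, so all of them agree on $Z_D$. If some element of $\Gamma^t$ satisfies $D^*$, then they satisfy $Z_D$, by $\Theta$. If they satisfy $Z_D$, then \eqref{eq:tag} at $d_0$ provides an element of $\Gamma^t$ that satisfies $D^*$. Thus $d_0$ satisfies $C_0$ in the restriction.
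\end{proof}

\end{document}
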